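\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cZ{{\mathcal Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\bpsi{{\boldsymbol\psi}}
\def\bxi{{\boldsymbol\xi}}
\def\bom{{\boldsymbol\omega}}
\def\bzeta{{\boldsymbol\zeta}}
\def\br#1{\langle #1\rangle}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Power Savings for Points on Curves in Extensions]
{Explicit Power Savings for the Distribution of Point Counts
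of a Curve over Extensions of a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve of genus $g$ over $\F_q$ whose Frobenius angles are linearly
independent modulo $1$, Ahmadi and Shparlinski counted the $n\le N$ for
which the normalised Frobenius trace over $\F_{q^n}$ lies in a given
interval. Their error term is $O(N^{1-\eta})$ with an unspecified $\eta>0$
depending on $q$ and $g$. We obtain an explicit exponent
$\eta=g^{-1-o(1)}$, which does not depend on $q$. With no hypothesis on the
angles, we obtain every $\eta<1/(r^2+r)$, where $r\le g$ is the angle rank.
For elliptic curves the error term is thus $O(N^{1/2+\eps})$. The implied
constants are ineffective. The main new ingredients are a bound for
simultaneous approximate relations between the angles and an iterated
differencing argument over Bohr sets.
\end{abstract}

\maketitle

\section{Introduction}

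We fix a smooth, projective, absolutely irreducible curve $\cC$ of genus
$g\ge1$ over $\F_q$. The Weil bound places the normalised traces
$$
\alpha_n=\frac{q^n+1-\#\cC(\F_{q^n})}{2gq^{n/2}},\qquad n=1,2,\ldots,
$$
in $[-1,1]$, and we are interested in
$$
T_{\beta,\gamma}(N)=\#\{1\le n\le N~:~\beta\le\alpha_n\le\gamma\}.
$$

Assuming that the Frobenius angles of $\cC$ are linearly independent
modulo $1$, O.~Ahmadi and I.~E.~Shparlinski~\cite[Theorem~1]{AS} proved that
\begin{equation}\label{eq:AS}
T_{\beta,\gamma}(N)=\lambda_g(\beta,\gamma)N+O(N^{1-\eta})
\end{equation}
for a certain distribution $\lambda_g$ and some $\eta=\eta(q,g)>0$. Their
exponent comes from Baker's lower bound for linear forms in logarithms. With
the known explicit versions of that bound, it tends to zero as $q$ grows,
even for $g=1$.

The hypothesis can fail even when the Jacobian is ordinary and absolutely
simple, as T.~Dupuy, K.~Kedlaya, D.~Roe and C.~Vincent~\cite{DKRV} have
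shown. S.~Arango-Pi\~neros, D.~Bhamidipati and S.~Sankar~\cite{ABS} describe
the limiting distribution in general, without an error term.

A new source of Diophantine bounds appeared with OpenAI's proof~\cite{OAI}
that $\pi$ has irrationality exponent $2$. The method was extended to
logarithms by J.~Liu, K.~Jiang and P.~Zhang~\cite{LJZ}, and to their
quotients and linear forms by G.~V.~Chudnovsky~\cite{Ch1,Ch2}. The result
closest to our needs is due to G.~V.~Chudnovsky and
D.~V.~Chudnovsky~\cite{CC}. For multiplicatively independent positive real
algebraic numbers $a_1,\ldots,a_k$ and integers $b_j$, not all zero, it
gives
\begin{equation}\label{eq:CC}
|b_1\log a_1+\ldots+b_k\log a_k|\gg(\max_j|b_j|)^{-(k-1+\rho)-\eps},
\end{equation}
where $\rho$ is the rank of the group generated by the conjugates of the
tuple $(a_1,\ldots,a_k)$. For Frobenius angles, the analogue of $\rho$ is
typically $g^2$. We prove a version of~\eqref{eq:CC} for these angles. By a
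standard argument it yields a saving of order $g^{-2}$ for every curve.

Our main result goes further: in~\eqref{eq:AS} one can take
$$
\eta=g^{-1-o(1)}\qquad(g\to\infty),
$$
whatever the field. This requires estimates for exponential sums at
frequencies far beyond $N^{1/g^2}$, where approximate relations between the
angles can no longer be excluded. We bound the number of independent
relations instead. The directions that they leave free are then used to
lower the frequency by repeated differencing.

Throughout, $\eps>0$ is arbitrarily small, $\T=\R/\Z$, and
$\e(x)=e^{2\pi ix}$. We write $\|x\|$ for the distance from $x$ to $\Z$,
$\br z=\max\{1,|z|\}$, and $|\vec x|$ for the $\ell^1$-norm of a vector.
Constants implied by `$O$', `$\ll$' and `$\asymp$' may depend on $\cC$, on
$\eps$ and on any other fixed data. They are in general ineffective, unlike
the one in~\cite{AS}.

\section{Main Results}

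\subsection{Frobenius Angles}

Write the Frobenius eigenvalues of $\cC$ as $q^{1/2}e^{\pm\pi i\vartheta_j}$
with $\vartheta_j\in[0,1]$, $j=1,\ldots,g$. They are the roots of a monic
polynomial over $\Z$, and
\begin{equation}\label{eq:alpha}
\alpha_n=\frac1g\sum_{j=1}^g\cos(\pi n\vartheta_j).
\end{equation}
Put
$$
\Theta=\Q+\Q\vartheta_1+\ldots+\Q\vartheta_g,\qquad r=\dim_\Q\Theta-1.
$$
The number $r$ is the {\it angle rank\/} of $\cC$. Real numbers are
{\it linearly independent modulo $1$\/} if, together with $1$, they are
linearly independent over $\Q$. So the hypothesis of~\cite{AS} is that
$r=g$.

Let $\cG\subseteq\T^g$ be the closure of the group generated by
$(\vartheta_1/2,\ldots,\vartheta_g/2)$. We denote by
$\lambda_\cC(\beta,\gamma)$ the Haar probability of the set of
$\vec x\in\cG$ with
$$
\beta\le\frac1g\sum_{j=1}^g\cos(2\pi x_j)\le\gamma.
$$
Up to scaling, this is the distribution of~\cite{ABS}. If $r=g$, then
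$\cG=\T^g$, and we recover the volume $\lambda_g(\beta,\gamma)$ which gives
the main term in the proof of~\eqref{eq:AS}.

\subsection{Error Terms for the Number of Points in Extensions}

\begin{theorem}\label{thm:main}
Suppose that $\vartheta_1,\ldots,\vartheta_g$ are linearly independent
modulo $1$. Then, uniformly for $-1\le\beta\le\gamma\le1$,
$$
T_{\beta,\gamma}(N)=\lambda_g(\beta,\gamma)N+O(N^{1-\eta_g}),
\qquad
\eta_g=\frac{1}{8(g+1)\,4^{\sqrt{\log_2(g+1)}}}.
$$
\end{theorem}

The next result needs no independence, and its exponent is the better of the
two when $g$ is small. We leave out the case $r=0$, in which $\alpha_n$ is
periodic and the error term is $O(1)$.

\begin{theorem}\label{thm:all}
Let $\cC$ have angle rank $r\ge1$. Then, uniformly for
$-1\le\beta\le\gamma\le1$,
$$
T_{\beta,\gamma}(N)=\lambda_\cC(\beta,\gamma)N+O(N^{1-1/(r^2+r)+\eps}).
$$
\end{theorem}

Only finitely many zeta-functions occur for given $q$ and $g$. Hence the
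constants in both theorems may be taken to depend only on $q$, $g$ and
$\eps$.

\subsection{Approximate Relations between Frobenius Angles}

Both theorems rest on the following bounds.

\begin{theorem}\label{thm:dioph}
Let $\psi_1,\ldots,\psi_k\in\Theta$ be fixed and linearly independent
modulo $1$, and put $\bpsi=(\psi_1,\ldots,\psi_k)$.
\begin{itemize}
\item[(a)] For every nonzero $\vec b\in\Z^k$,
$$
\|\vec b\cdot\bpsi\|\gg(\br{b_1}\cdots\br{b_k})^{-(r+1)-\eps}.
$$
\item[(b)] If $s\ge1$ linearly independent vectors $\vec b\in\Z^k$ satisfy
$\max_j|b_j|\le t$ and $\|\vec b\cdot\bpsi\|\le\delta$, then
$$
\delta\gg t^{1-(r+1)(k-s+2)-\eps}.
$$
\end{itemize}
\end{theorem}

Part~(a) is a multiplicative counterpart of~\eqref{eq:CC} on the unit
circle. For $r=1$ it says that an irrational Frobenius angle has
irrationality exponent at most $3$. Bounds of this kind for quotients of two
logarithms are in~\cite{Ch1}, and we claim no novelty for that case. The
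point of part~(b) is that its exponent involves the codimension $k-s$
instead of $k$.

We prove Theorem~\ref{thm:dioph} in Section~\ref{sec:dioph}, which does not
depend on Sections~\ref{sec:main} and~\ref{sec:all}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Preparation}

In this section $N$ is large, $G=g+1$ and $\psi_j=\vartheta_j/2$. For
$\vec z\in\C^g$ we put
$$
F_{\vec z}(n)=\operatorname{Re}\sum_{j=1}^gz_j\e(n\psi_j),\qquad
S(\vec z)=\frac1N\sum_{n=1}^Ne^{iF_{\vec z}(n)}.
$$
The corresponding integral over $\T^g$ is a product of Bessel functions,
\begin{equation}\label{eq:I}
I(\vec z)=\prod_{j=1}^gJ_0(|z_j|)\ll\Pi(\vec z)^{-1/2},
\qquad\text{where}\quad\Pi(\vec z)=\prod_{j=1}^g\br{z_j}.
\end{equation}

\begin{lemma}\label{lem:low}
If $\Pi(\vec z)\le N^{1/(2G)}$, then $S(\vec z)=I(\vec z)+O(N^{-1/5})$.
\end{lemma}

\begin{proof}
The $b$-th Fourier coefficient of
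$x\mapsto\exp(i\operatorname{Re}(z\e(x)))$ has absolute value
$$
|J_b(|z|)|\le\min\{1,(|z|/2)^{|b|}/|b|!\}.
$$
Expand each of the $g$ factors of $e^{iF_{\vec z}(n)}$. The frequency
$\vec b=\vec0$ gives $I(\vec z)$, and the frequencies with
$|b_j|>\br{z_j}N^\eps$ for some $j$ give $O(1/N)$ in total. There remain
$O(\Pi(\vec z)N^{g\eps})$ frequencies. By Theorem~\ref{thm:dioph}(a), each
contributes
$$
\ll N^{-1}\|\vec b\cdot\bpsi\|^{-1}\ll\Pi(\vec z)^GN^{-1+O(\eps)}.
$$
Since $(G+1)/(2G)\le3/4$, the result follows.
\end{proof}

\subsection{Background on Bohr Sets}

Let $U=N^{3/4}$. For $\vec y\in[1,\infty)^g$ we define
\begin{align*}
\cB(\vec y)&=\{h\in\Z~:~|h|\le U,\ \|h\psi_j\|\le1/y_j\text{ for all }j\},\\
\cR(\vec y)&=\{\vec b\in\Z^g~:~\|\vec b\cdot\bpsi\|<1/U,\
|b_j|<y_j\text{ for all }j\}.
\end{align*}
These sets are linked by a standard duality.

\begin{lemma}\label{lem:dual}
We have $\#\cB(\vec y)\asymp U\,\#\cR(\vec y)/(y_1\cdots y_g)$.
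\end{lemma}

\begin{proof}
The points $(h/U,(y_j(h\psi_j-n_j))_j)$ with $h,n_j\in\Z$ form a lattice in
$\R^G$ of covolume $y_1\cdots y_g/U$. Its dual consists of the points
$(U(b_0+\vec b\cdot\bpsi),(-b_j/y_j)_j)$ with $b_0,b_j\in\Z$.

For any lattice in $\R^G$, taking differences shows that a half-open cube of
side $1$ contains no more lattice points than $(-1,1)^G$ does. So the sum of
$\exp(-\pi\sum x_j^2)$ over the lattice has the same order as the number of
its points in $(-1,1)^G$, or in $[-1,1]^G$, with constants depending only on
$G$. For our two lattices these orders are $\#\cB(\vec y)$ and
$\#\cR(\vec y)$. It remains to apply Poisson summation.
\end{proof}

\begin{lemma}\label{lem:bohr}
Let $1\le y_j\le y_j^*\le N$ for all $j$, and let $s$ be the dimension of
the span of $\cR(\vec y^*)$. Then there is a set $\cI$ of $s$ indices such
that
$$
\frac1{\#\cB(\vec y)}\sum_{h\in\cB(\vec y)}\prod_{j=1}^g
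\br{y_j^*\|h\psi_j\|}^{-1/2}
\ll(\log N)^g\prod_{j\notin\cI}(y_j/y_j^*)^{1/2}.
$$
\end{lemma}

\begin{proof}
Write a basis of the span in the coordinates $b_j/y_j$, and let $\cI$ index
an $s\times s$ minor of largest absolute value. By Cramer's rule, every
vector of the span satisfies
$$
|b_j|/y_j\le\sum_{l\in\cI}|b_l|/y_l,\qquad j=1,\ldots,g.
$$
Suppose that $y_j\le y_j'\le y_j^*$ for all $j$. Divide $\cR(\vec y')$ into
$O(\prod_{l\in\cI}y_l'/y_l)$ classes, so that within a class each $b_l/y_l$,
$l\in\cI$, varies by less than $1/g$, and $\vec b\cdot\bpsi$ varies by less
than $1/U$ modulo $1$. Differences within a class lie in $\cR(\vec y)$, so a
class has at most $\#\cR(\vec y)$ elements. Lemma~\ref{lem:dual} now gives
\begin{equation}\label{eq:ratio}
\#\cB(\vec y')\ll\#\cB(\vec y)\prod_{j\notin\cI}y_j/y_j'.
\end{equation}

Next, split $\cB(\vec y)$ into $O((\log N)^g)$ parts by conditions
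$$
v_j/2<\br{y_j^*\|h\psi_j\|}\le v_j,\qquad\text{where}\quad
1\le v_j\le y_j^*/y_j.
$$
Such a part lies in $\cB(\vec y')$ with $y_j'=y_j^*/v_j$.
By~\eqref{eq:ratio}, its contribution is
$$
\ll\prod_{j\notin\cI}v_j^{1/2}y_j/y_j^*
\le\prod_{j\notin\cI}(y_j/y_j^*)^{1/2},
$$
as required.
\end{proof}

\subsection{Lowering the Frequency}

Let $\cP(\kappa,\sigma)$ denote the following assertion: for all fixed
$C\ge1$ and $\eps>0$,
$$
S(\vec z)=I(\vec z)+O(N^{-\sigma+\eps})
\qquad\text{uniformly for}\quad\max_j|z_j|\le CN^\kappa.
$$
We enlarge $\kappa$ by van der Corput differencing.

\begin{lemma}\label{lem:step}
Let $0<\kappa'\le\kappa\le1/(4G)$ and $0<\sigma\le\kappa'/(8G\kappa)$. Then
$\cP(\kappa',\sigma)$ implies $\cP(\kappa,\sigma/2)$.
\end{lemma}

\begin{proof}
Let $\max_j|z_j|\le CN^\kappa$. By Lemma~\ref{lem:low} we may assume that
$\Pi(\vec z)>N^{1/(2G)}$. Then $I(\vec z)\ll N^{-1/(4G)}$, so it suffices to
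prove that $|S(\vec z)|^2\ll N^{-\sigma+\eps}$. Put
$$
y_j=\br{z_jN^{-\kappa'}},\qquad
\cJ=\{j~:~|z_j|>N^{\kappa'}\},\qquad k=\#\cJ.
$$

Sort the $h\in\cB(\vec y)$ by the signs of $h$ and of the absolutely least
residues of the $h\psi_j$ modulo $1$. This gives a subset $\cH$ with
$\#\cH\ge2^{-G}\#\cB(\vec y)$ and $\cH-\cH\subseteq\cB(\vec y)$. Replacing
$n$ by $n+h$ with $h\in\cH$ changes $S(\vec z)$ by $O(N^{-1/4})$. Averaging
over $h$ and applying the Cauchy inequality, we obtain
$$
|S(\vec z)|^2\ll N^{-1/2}+\frac1{(\#\cH)^2}\sum_{h,h'\in\cH}|S(\vec z')|,
$$
where $z_j'=z_j(\e(h\psi_j)-\e(h'\psi_j))$. Here
$$
|z_j'|\asymp|z_j|\,\|(h-h')\psi_j\|\le N^{\kappa'},
$$
so $\cP(\kappa',\sigma)$ applies to $\vec z'$. Let $\vec y^*$ be any vector
with $y_j\le y_j^*\le\br{z_j}$. Each difference $h-h'$ occurs at most
$\#\cH$ times, so~\eqref{eq:I} and Lemma~\ref{lem:bohr} give
\begin{equation}\label{eq:vdC}
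|S(\vec z)|^2\ll N^{-\sigma+\eps}
+(\log N)^g\prod_{j\notin\cI}(y_j/y_j^*)^{1/2},
\end{equation}
where $\#\cI=s$ is the dimension of the span of $\cR(\vec y^*)$. For
$j\in\cJ$ we take $y_j^*=|z_j|$, so that $y_j/y_j^*=N^{-\kappa'}$. For
$j\notin\cJ$ we have $y_j=1$, and the choice of $y_j^*$ depends on $k$.

Suppose first that $k\ge1/(4G\kappa)$. Take $y_j^*=1$ for $j\notin\cJ$. The
vectors of $\cR(\vec y^*)$ are then supported on $\cJ$. If $s\ge1$, we apply
Theorem~\ref{thm:dioph}(b) to $(\psi_j)_{j\in\cJ}$ with $t=CN^\kappa$ and
$\delta=N^{-3/4}$. For large $N$ it shows that $\kappa G(k-s+2)\ge3/4$,
whence
$$
k-s\ge\frac3{4G\kappa}-2\ge\frac1{4G\kappa}.
$$
The inequality $k-s\ge1/(4G\kappa)$ also holds if $s=0$. So the product
in~\eqref{eq:vdC} is at most $N^{-\kappa'/(8G\kappa)}\le N^{-\sigma}$.

Suppose now that $k<1/(4G\kappa)$. For large $N$ we have
$\prod_{j\in\cJ}|z_j|\le N^{1/(4G)}$, and therefore
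$\prod_{j\notin\cJ}\br{z_j}\ge N^{1/(4G)}$. Choose the $y_j^*$,
$j\notin\cJ$, to have product exactly $N^{1/(4G)}$. Then
$y_1^*\cdots y_g^*\le N^{1/(2G)}$. By Theorem~\ref{thm:dioph}(a), every
nonzero $\vec b\in\Z^g$ with all $|b_j|<y_j^*$ has
$\|\vec b\cdot\bpsi\|\gg N^{-1/2-\eps}$. Hence $s=0$, and the product
in~\eqref{eq:vdC} is at most $N^{-1/(8G)}\le N^{-\sigma}$.
\end{proof}

\subsection{Concluding the Proof}

For $g\le2$ the result is contained in Theorem~\ref{thm:all}, so let
$g\ge3$. Let $d$ be the least nonnegative integer with $2^{(d+1)^2}\ge G$.
Then $d<\sqrt{\log_2G}$, and so
$$
\eta=4^{-d}/(8G)>\eta_g.
$$
For $l=0,\ldots,d$ put $\kappa_l=2^{d(l-d)}\eta$ and $\sigma_l=2^{d-l}\eta$.
Since
$$
\kappa_0=2^{-(d+1)^2}/(4G)\le1/(4G^2),
$$
Lemma~\ref{lem:low} gives $\cP(\kappa_0,\sigma_0)$. For $l<d$ we have
$$
\sigma_l\le2^{-d}/(8G)=\kappa_l/(8G\kappa_{l+1}).
$$
Thus $d$ applications of Lemma~\ref{lem:step} give $\cP(\eta,\eta)$.

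For real $t$, the sum $S(t,\ldots,t)$ is the characteristic function of the
empirical distribution of $g\alpha_1,\ldots,g\alpha_N$. That of the limiting
distribution is $J_0(t)^g$. It is integrable because $g\ge3$, so the
limiting distribution has a bounded density. Esseen's smoothing
inequality~\cite[Section~XVI.3]{Fel} therefore gives
$$
\frac{T_{\beta,\gamma}(N)}N-\lambda_g(\beta,\gamma)\ll
N^{-\eta}+\int_0^{N^\eta}\frac{|S(t,\ldots,t)-J_0(t)^g|}{t}\,dt.
$$
The numerator is $O(\min\{t,N^{-\eta+\eps}\})$, so the right-hand side is
$O(N^{-\eta+2\eps})$. As $\eta>\eta_g$, the theorem follows.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

The group generated by $1,\vartheta_1/2,\ldots,\vartheta_g/2$ has a basis
$1/D,\psi_1,\ldots,\psi_r$, with $D$ a positive integer.
By~\eqref{eq:alpha} there are real trigonometric polynomials
$f_1,\ldots,f_D$ on $\T^r$ such that $\alpha_n=f_a(n\bpsi)$ for
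$n\equiv a\pmod D$. The points $(n,n\bpsi)$ are dense in
$(\Z/D\Z)\times\T^r$, so this group maps homomorphically onto $\cG$. Writing
$\mu$ for the Lebesgue measure, we deduce that
$$
\lambda_\cC(\beta,\gamma)=\frac1D\sum_{a=1}^D
\mu\bigl(f_a^{-1}([\beta,\gamma])\bigr).
$$

Put $\kappa=r(r+1)+\eps$. By Theorem~\ref{thm:dioph}(a),
\begin{equation}\label{eq:type}
\|\vec b\cdot\bpsi\|\gg|\vec b|^{-\kappa},\qquad
\vec b\in\Z^r\setminus\{\vec0\}.
\end{equation}
Let $E$ be $f_a^{-1}([\beta,\gamma])$ or its complement, and let $T_E$ count
the $n\le N$ with $n\equiv a\pmod D$ and $n\bpsi\in E$. It suffices to prove
the upper bound
\begin{equation}\label{eq:upper}
T_E\le\mu(E)N/D+O(N^{1-1/\kappa}\log N).
\end{equation}

For $0<\rho<1/4$, form $E_\rho=E+[-\rho,\rho]^r$ by thickening $E$ in one
coordinate at a time. In the variables $\cos2\pi x_j$ and $\sin2\pi x_j$,
all the sets that arise belong to fixed semialgebraic families with
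parameters $\beta$, $\gamma$ and $\cos2\pi\rho$. In such a family the number
of connected components is bounded, see~\cite[Chapter~3]{vdD}. So each of
these sets meets every circle parallel to a coordinate axis in $O(1)$ arcs
or points. It follows that $\mu(E_\rho)\le\mu(E)+O(\rho)$. It also follows,
on integrating first in the direction of the largest $|b_j|$, that the
indicator function of $E_\rho$ has Fourier coefficients $O(1/|\vec b|)$.

Convolve this indicator function with a smooth probability density of fixed
shape, scaled to be supported on $[-\rho,\rho]^r$. The result majorises the
indicator function of $E$, and hence
$$
T_E\le\mu(E)\frac ND+O\Bigl(1+\rho N+\sum_{\vec b\ne\vec0}
\frac{(1+\rho|\vec b|)^{-\kappa}}{|\vec b|\,\|D\vec b\cdot\bpsi\|}\Bigr).
$$
By~\eqref{eq:type}, the points $D\vec b\cdot\bpsi$ with $|\vec b|\le B$ are
$\gg B^{-\kappa}$ apart modulo $1$. Therefore
$$
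\sum_{0<|\vec b|\le B}\|D\vec b\cdot\bpsi\|^{-1}\ll B^\kappa\log2B.
$$
Summing over dyadic ranges and using $\kappa>1$, we bound the error term by
$O(\rho N+\rho^{1-\kappa}\log(1/\rho))$. The choice $\rho=N^{-1/\kappa}$
gives~\eqref{eq:upper}.

\section{Proof of Theorem~\ref{thm:dioph}}\label{sec:dioph}

\subsection{Preparation}

We use an interpolation determinant in the sense of M.~Laurent~\cite{Lau},
following the method of~\cite{OAI}. The additive variables with separated
weights, the comparison of normal bases and the truncation of the logarithm
all come from~\cite{OAI}. Several multiplicative variables appear
in~\cite{Ch1,Ch2}. Enlarging the set of interpolation points so as to
control every conjugate is an idea of~\cite{Ch3,CC}. Here we interpolate at
division points and keep track of a whole basis of linear forms, which
allows us to pass to exterior powers. No result of those preprints is
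assumed.

Call a finitely generated group $\Lambda$ with
$\Z\subseteq\Lambda\subset\R$ {\it admissible\/} if $\e(\Lambda)$ consists
of algebraic numbers and is stable under Galois conjugation over $\Q$. The
groups $\Z$ and
$$
\Lambda_\cC=\Z+\Z\vartheta_1+\ldots+\Z\vartheta_g
$$
are admissible. Indeed, the numbers $\e(\pm\vartheta_j)$ are the squares of
the Frobenius eigenvalues divided by $q$.

\begin{lemma}\label{lem:div}
Let $\Lambda$ be admissible of rank $n$, with a fixed basis. There is an
integer $D_0\ge1$ such that, for every integer $K\ge1$, some set
$\Omega\subseteq K^{-1}\Lambda\cap[0,1)$ has the following properties:
$\#\Omega\gg K^n$, the elements of $\Omega$ have coordinates $O(1)$, the set
$\e(\Omega)$ is Galois stable, and $D_0\e(\Omega)$ consists of algebraic
integers. The implied constants do not depend on $K$.
\end{lemma}

\begin{proof}
We may take the basis to be $1/D,\lambda_1,\ldots,\lambda_{n-1}$ with $D$ an
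integer. The Galois group acts through a finite quotient on $\e(\Lambda)$
modulo torsion, which is a copy of $\Z^{n-1}$. Fix an invariant norm on
$\R^{n-1}$. Let $\Omega$ consist of the $\omega\in K^{-1}\Lambda\cap[0,1)$
for which the class of $\e(K\omega)$ has norm at most $K$.

Then $\e(\Omega)$ is the set of all $K$-th roots of the elements of a Galois
stable set of size $\gg K^{n-1}$. The coordinates of $\omega$ on the
$\lambda_j$ are bounded, and so is the remaining one, since $0\le\omega<1$.
Finally, $\e(\omega)^K$ is a root of unity times a product of $O(K)$ numbers
$\e(\pm\lambda_j)$. A fixed power of a common denominator of these numbers
therefore serves as $D_0$.
\end{proof}

\subsection{A Zero Estimate}

Let $M,m,v,w_0,w_1,\ldots,w_m$ be positive integers, put $d=M+m$ and
$\vec w=(w_1,\ldots,w_m)$, and let $\vec x_1,\ldots,\vec x_m\in\Z^M$. In
$\C[Y_1,\ldots,Y_M,X_1,\ldots,X_m]$ we give the monomial
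$\vec Y^{\vec h}\vec X^{\vec a}$ the degree
$w_0|\vec h|+\vec w\cdot\vec a$. At a point $(\vec y,\vec0)$ with
$\vec y\in(\C^*)^M$ we use the local coordinates $(\vec t,\vec u)$ defined by
\begin{equation}\label{eq:local}
Y_l=y_l(1+t_l),\qquad X_j=\vec x_j\cdot\log(1+\vec t)+u_j,
\end{equation}
where the logarithm is taken coordinatewise. We give
$\vec t^{\vec s}\vec u^{\vec b}$ the weight $v|\vec s|+\vec w\cdot\vec b$,
and we let $\ord_{\vec y}P$ be the least weight of a monomial in the
expansion of $P$.

The next lemma is a counterpart of the interpolation theorems
of~\cite{OAI,Ch1,Ch2}. Its proof also draws on the ideas of
P.~Philippon~\cite{Phi} and M.~Nakamaye~\cite{Nak}.

\begin{lemma}\label{lem:zero}
Let $0<\sigma<\theta<1$, let $\Sigma\subset(\C^*)^M$ be finite, and put
$$
C_j=(d!)^2(d/\sigma)^dv^Mw_1\cdots w_{j-1},\qquad j=1,\ldots,m.
$$
Assume that
\begin{itemize}
\item[(i)] $w_0/v>M^2d/\sigma$ and $(\theta-\sigma)^d\,\#\Sigma>1$;
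\item[(ii)] for each $j$ we have $w_j>C_j$, and $\vec x_j$ is not orthogonal
to any nonzero vector of $\Z^M\cap[-C_j,C_j]^M$.
\end{itemize}
Then, for every $H>0$, no nonzero polynomial $P$ of degree at most $H$
satisfies $\ord_{\vec y}P\ge\theta H$ for all $\vec y\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $P$ exists. Replacing it by a power, we may assume that $H$ is
as large as we wish. Consider the commuting derivations
$$
\partial_j=\frac{\partial}{\partial X_j},\qquad
D_l=Y_l\frac{\partial}{\partial Y_l}+\sum_{j=1}^mx_{jl}\partial_j,
$$
with weights $w_j$ and $v$, respectively. They do not increase degrees. In
the coordinates~\eqref{eq:local} they become $\partial/\partial u_j$ and
$(1+t_l)\partial/\partial t_l$, so each lowers $\ord_{\vec y}$ by at most its
weight. Let $\cZ(\rho)\subset(\C^*)^M\times\C^m$ be the set of common zeros
of the derivatives of $P$ of total weight at most $\rho H$.

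\smallskip
{\it Step 1: $\vec Y$ is constant on every irreducible subvariety of
$\cZ(\sigma)$.}
Suppose that $Z_0$ is a counterexample. For $k=0,\ldots,d$, consider the
largest dimension of a component of $\cZ(k\sigma/d)$ containing $Z_0$. These
dimensions are nonincreasing and lie in $[1,d-1]$, so two consecutive ones
agree. Hence $\cZ(k\sigma/d)$ and $\cZ((k+1)\sigma/d)$ have a common
component $Z\supseteq Z_0$ for some $k$. Let $c$ be its codimension and
$\cO$ the local ring of $\C^d$ along $Z$. Let $\mathfrak b\subset\cO$ be
generated by the derivatives of $P$ of weight at most $k\sigma H/d$. Then
$\cO/\mathfrak b$ has finite length, say $\ell$.

Let $B$ be any set of $c$ of our derivations forming a basis of the normal
space at the generic point of $Z$, and let $w(B)$ be the product of their
weights. Taylor expansion along $B$ is a ring homomorphism from $\cO$ to the
polynomial ring in $c$ variables over $\C(Z)$, taken modulo the monomials of
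weight greater than $\sigma H/d$. It kills $\mathfrak b$. It is onto, since
it is onto on residue fields and on cotangent spaces. Counting monomials, we
get
$$
\ell\ge\frac{(\sigma H/d)^c}{c!\,w(B)}.
$$

Let $A$ be any set of $c$ of the variables $Y_l,X_j$ such that the other
$d-c$ form a transcendence basis of $\C(Z)$. Equivalently, the partial
derivatives in the variables of $A$ form a basis of the normal space. Let
$k_A$ be the field generated by this transcendence basis, and let $w(A)$ be
the product of the degrees of the variables in $A$. Over $k_A$, the variety
$Z$ becomes an isolated zero of $c$ general linear combinations of the
generators of $\mathfrak b$. These have degree at most $H$, so the B\'ezout
inequality in $(\mathbb P^1)^c$, see~\cite[Chapter~12]{Ful}, gives
$\ell\,[\C(Z):k_A]\le c!\,H^c/w(A)$. Thus, for all $A$ and $B$,
\begin{equation}\label{eq:AB}
[\C(Z):k_A]\,w(A)\le(c!)^2(d/\sigma)^c\,w(B).
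\end{equation}

If $\partial_j$ is tangent to $Z$, then no $A$ contains $X_j$ and no $B$
contains $\partial_j$. If this holds for all $j$, then $1\le c\le M$,
and~\eqref{eq:AB} gives $w_0/v\le M^2d/\sigma$, contrary to~(i).

So let $j$ be the largest index for which $\partial_j$ is not tangent to
$Z$. Some $A$ contains $X_j$. Since $w_j>C_j$, it follows
from~\eqref{eq:AB} that every $B$ contains $\partial_j$. In other words, the
other $d-1$ derivations do not span the normal space, so the hyperplane that
they span contains the tangent space. This means that
\begin{equation}\label{eq:form}
dX_j=\sum_{l=1}^Mx_{jl}\,\frac{dY_l}{Y_l}\qquad\text{on }Z.
\end{equation}
Moreover,~\eqref{eq:AB} gives $[\C(Z):k_A]\le C_j$ whenever $X_j\in A$.

We may assume that $Y_1$ is not constant on $Z$. As $X_j$ is algebraic over
the other variables on $Z$, we can extend $Y_1$ to a transcendence basis
consisting of variables other than $X_j$. Let $k'$ be the field generated
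over $\C$ by the members of this basis other than $Y_1$. Let $\nu$ be a
normalised valuation of the one-variable function field $\C(Z)/k'$ with
$\nu(Y_1)>0$. Taking residues in~\eqref{eq:form}, we find that
$$
\sum_{l=1}^Mx_{jl}\,\nu(Y_l)=0.
$$
If $Y_l$ is algebraic over $k'$, then $\nu(Y_l)=0$. Otherwise $k'(Y_l)=k_A$
for some $A$ containing $X_j$, and then $|\nu(Y_l)|\le[\C(Z):k_A]\le C_j$.
This contradicts~(ii).

\smallskip
{\it Step 2: comparison of multiplicities and degrees.}
Embed $\C^d$ by means of all monomials of degree at most $H$. For an
irreducible subvariety $V\subseteq\C^d$, let $\deg V$ be the degree of its
image. For $\vec y\in\Sigma$, let $\mathfrak a_{\vec y}$ be the ideal of
elements of order at least $(\theta-\sigma)H$ in the local ring at
$(\vec y,\vec0)$. Let $e(V)$ be the sum of the Hilbert--Samuel
multiplicities of the $\mathfrak a_{\vec y}$ on $V$, taken over those points
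$(\vec y,\vec0)$, $\vec y\in\Sigma$, that lie on $V$. We claim that
\begin{equation}\label{eq:edeg}
e(V)\le\deg V.
\end{equation}

We argue by induction on $\dim V$. The claim is clear if $V$ is a point or
contains none of the points $(\vec y,\vec0)$. Otherwise there is a
polynomial $Q$ of degree at most $H$, not identically zero on $V$, which at
each of these points agrees on $V$ with an element of
$\mathfrak a_{\vec y}$. Indeed, if $\vec Y$ is not constant on $V$, Step~1
provides a suitable derivative of $P$ of weight at most $\sigma H$. If
$\vec Y=\vec y$ on $V$, choose $j$ with $X_j\not\equiv0$ on $V$ and take
$Q=X_j^{\lfloor H/w_j\rfloor}$. This works because $X_j=u_j$ on $V$ and
$H-w_j\ge(\theta-\sigma)H$.

Let $\sum n_{V'}V'$ be the divisor of $Q$ on $V$. Cutting by a nonzero
element of the ideal does not decrease the multiplicity. Combining this with
the associativity formula (see~\cite[Section~14]{Mat} for both), the
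induction hypothesis and B\'ezout's theorem, we get
$$
e(V)\le\sum n_{V'}e(V')\le\sum n_{V'}\deg V'\le\deg V,
$$
which proves~\eqref{eq:edeg}.

Elements of $\mathfrak a_{\vec y}^k$ have order at least
$k(\theta-\sigma)H$, while a product of $k$ of the embedding monomials has
degree at most $kH$. Counting monomials as $k\to\infty$, we obtain
$$
\#\Sigma\,\frac{(\theta-\sigma)^dH^d}{v^Mw_1\cdots w_m}\le e(\C^d)
\le\deg\C^d\le\frac{H^d}{w_0^Mw_1\cdots w_m}.
$$
This contradicts~(i).
\end{proof}

\subsection{Products of Linear Forms}

The following statement is modelled on Schmidt's Subspace
Theorem~\cite{Sch}, but it involves more forms than variables.

\begin{lemma}\label{lem:prod}
Let $\Lambda_1,\ldots,\Lambda_M$ be admissible, and let
$\bxi_1,\ldots,\bxi_R$ be a basis over $\Q$ of
$\Q\Lambda_1\times\ldots\times\Q\Lambda_M\subset\R^M$. Then all but finitely
many nonzero solutions $\vec x\in\Z^M$ of
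$$
\prod_{\nu=1}^R|\bxi_\nu\cdot\vec x|\le|\vec x|^{-\eps}
$$
lie in a finite union of proper subspaces of $\Q^M$.
\end{lemma}

\begin{proof}
Suppose not. There are countably many subspaces, so we can find a sequence
of solutions with $|\vec x|\to\infty$ which has only finitely many terms in
each proper subspace. Put $w(\vec x)=\lceil\log|\vec x|\rceil$. Along a
subsequence, each ratio $\log|\bxi_\nu\cdot\vec x|/w(\vec x)$ converges in
$[-\infty,1]$. The limits have sum at most $-\eps$, and the largest is $1$
because the $\bxi_\nu$ span $\R^M$. After reordering the $\bxi_\nu$ and
discarding finitely many terms, we therefore have
$$
|\bxi_\nu\cdot\vec x|\le e^{\kappa_\nu w(\vec x)},\qquad\nu=1,\ldots,R,
$$
with real numbers $\kappa_1\ge\ldots\ge\kappa_R$ such that $\kappa_1\ge1$
and $\sum\kappa_\nu<0$. In particular $\kappa_R<0$.

\smallskip
{\it Step 1: the parameters.}
For a small $\delta>0$ put $\theta_\nu=e^{-\nu\delta-\delta^2}$ for
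$1\le\nu<R$, and $\theta=e^{-R\delta+\delta^2}<1$. Define $\Delta$ by
\begin{equation}\label{eq:Delta}
-\Delta=\kappa_1-\sum_{\nu<R}(\kappa_\nu-\kappa_{\nu+1})\theta_\nu
-\kappa_R\theta.
\end{equation}
The right-hand side equals $\delta\sum\kappa_\nu+O(\delta^2)$, so we can fix
$\delta$ with $\Delta>0$. Implied constants below depend only on the data
fixed so far.

Let $m$ be a large integer and put
$$
K=\lceil e^{\delta m}\rceil,\qquad v=m^2,\qquad w_0=m^5,\qquad\sigma=1/m.
$$
Let $\Omega\subset[0,1)^M$ be the product of the sets given by
Lemma~\ref{lem:div} for $\Lambda_1,\ldots,\Lambda_M$, with a common $D_0$.
Let $\Sigma$ be its image under $\e$, applied coordinatewise. Since
$$
(\theta-\sigma)^{M+m}\,\#\Sigma\gg\theta^mK^R\ge e^{\delta^2m},
$$
condition~(i) of Lemma~\ref{lem:zero} holds for large $m$. We now choose
terms $\vec x_1,\ldots,\vec x_m$ of our sequence, one after another, so that
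condition~(ii) holds with $w_j=w(\vec x_j)$. In particular $w_j\ge m$.
Finally, let $H$ be an integer which is large in terms of all these choices.

Let $\cA$ be the matrix with columns indexed by the $(\vec h,\vec a)$ with
$w_0|\vec h|+\vec w\cdot\vec a\le H$, and rows indexed by the
$(\bom,\vec s,\vec b)$ with $\bom\in\Omega$ and
$v|\vec s|+\vec w\cdot\vec b<\theta H$, whose entries are the coefficients
of $\vec t^{\vec s}\vec u^{\vec b}$ in
\begin{equation}\label{eq:entry}
\e(\vec h\cdot\bom)(1+\vec t)^{\vec h}
\prod_{j=1}^m\bigl(\vec x_j\cdot\log(1+\vec t)+u_j\bigr)^{a_j}.
\end{equation}
All of $|\vec h|,|\vec a|,|\vec s|,|\vec b|$ are at most $H/m$. The number
of columns is
$$
\cN\sim\frac{H^{M+m}}{(M+m)!\,w_0^Mw_1\cdots w_m}\qquad(H\to\infty),
$$
and by Lemma~\ref{lem:zero} the rank of $\cA$ is $\cN$. Factors that are
polynomial in $H$, such as the number of rows, will be absorbed in
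$e^{O(H/m)}$.

\smallskip
{\it Step 2: a large minor.}
Define $\cM$ in the same way as $\cA$, but replace each logarithm in the
$j$-th factor of~\eqref{eq:entry} by its Taylor polynomial of degree
$T_j=\lfloor w_j/m\rfloor$. This amounts to a substitution
$u_j\mapsto u_j-\rho_j(\vec t)$, where every monomial of $\rho_j$ has weight
at least $v(T_j+1)\ge mw_j$. Neither the substitution nor its inverse lowers
weights. Hence $\cM=\cU\cA$ for an invertible matrix $\cU$.

A nonzero entry of $\cU$ is the coefficient of some
$\vec t^{\vec s}\vec u^{\vec b}$ in some
$\vec t^{\vec s'}\prod_j(u_j-\rho_j)^{b_j'}$, and then
$m\,\vec w\cdot(\vec b'-\vec b)\le v|\vec s|\le H$. For
$\max_l|t_l|\le1/2$ we have $|\rho_j|\le|\vec x_j|\le e^{w_j}$. By Cauchy's
estimate, the entries of $\cU$ are at most $e^{O(H/m)}$ in absolute value.

The column $(\vec h,\vec a)$ of $\cM$ consists of algebraic integers after
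multiplication by
$$
D_0^{|\vec h|}\prod_{j=1}^m\operatorname{lcm}(1,\ldots,T_j)^{a_j}
\le e^{O(H/m)}.
$$
Since $\Sigma$ is Galois stable, conjugation permutes the rows of $\cM$. So
every conjugate of an $\cN\times\cN$ minor is, up to sign, another such
minor. A nonzero algebraic integer has a conjugate of absolute value at
least $1$. Thus some $\cN\times\cN$ submatrix $\cM_0$ satisfies
\begin{equation}\label{eq:lower}
\log|\det\cM_0|\ge-O(\cN H/m).
\end{equation}

\smallskip
{\it Step 3: approximation by a matrix of small rank.}
Write $\bom=\sum c_\nu\bxi_\nu$. By Lemma~\ref{lem:div}, each $c_\nu$ is
$O(1)$ and takes $O(K)$ values. Put $\vec z=2\pi i\bom+\log(1+\vec t)$, and
define $\bzeta_1,\ldots,\bzeta_R\in\C^m$ by
$$
\zeta_{1j}=\vec x_j\cdot\vec z-2\pi ic_1\,\bxi_1\cdot\vec x_j,\qquad
\zeta_{\nu j}=-2\pi ic_\nu\,\bxi_\nu\cdot\vec x_j\quad(\nu\ge2).
$$
Then $\vec x_j\cdot\log(1+\vec t)=\sum_\nu\zeta_{\nu j}$. So the coefficient
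of $\vec u^{\vec b}$ in~\eqref{eq:entry} is the sum of the terms
\begin{equation}\label{eq:chain}
e^{\vec h\cdot\vec z}\prod_{\nu=1}^R
\binom{\vec a_{\nu-1}}{\vec a_\nu}\bzeta_\nu^{\vec a_{\nu-1}-\vec a_\nu}
\end{equation}
over all chains of multi-indices
$\vec a=\vec a_0\ge\vec a_1\ge\ldots\ge\vec a_R=\vec b$. The number of chains
is polynomially bounded in $H$.

Let $\max_l|t_l|\le1/2$. Then $|z_l|<7$ and
$\zeta_{\nu j}\ll e^{\kappa_\nu w_j}$. Hence~\eqref{eq:chain} is at most
$e^{E+O(H/m)}$ in absolute value, where
\begin{align*}
E&=\sum_{\nu=1}^R\kappa_\nu\,\vec w\cdot(\vec a_{\nu-1}-\vec a_\nu)\\
&=\kappa_1\,\vec w\cdot\vec a
-\sum_{\nu<R}(\kappa_\nu-\kappa_{\nu+1})\,\vec w\cdot\vec a_\nu
-\kappa_R\,\vec w\cdot\vec b.
\end{align*}
We always have $E\le\kappa_1H$. Extracting the coefficient of
$\vec t^{\vec s}$ costs a further factor $2^{|\vec s|}\le2^{H/m}$.

Call a chain {\it exceptional\/} if $\vec w\cdot\vec a_\nu\le\theta_\nu H$
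for some $1\le\nu<R$. For every other chain,~\eqref{eq:Delta} gives
$E\le-\Delta H$. In the exceptional terms we replace
$e^{\vec h\cdot\vec z}$ by its Taylor polynomial of degree $H$ in $\vec z$.
As $|\vec h\cdot\vec z|\le7H/m^5$, this changes each term by at most
$m^{-H}e^{O(H)}\le e^{-\Delta H}$. Let $\cA'$ be the matrix formed from the
modified exceptional terms alone. Its entries are at most $e^{O(H)}$, and
those of $\cA-\cA'$ are at most $e^{-\Delta H+O(H/m)}$, in absolute value.

To bound the rank of $\cA'$, group its terms according to the least
$\nu\ge1$ with $\vec w\cdot\vec a_\nu\le\theta_\nu H$, the multi-index
$\vec a_\nu$, and the values of $c_1,\ldots,c_\nu$. Within one group the sum
over chains factorises at $\vec a_\nu$. The first factor, which includes the
truncated exponential, is a polynomial in $\vec z$ of degree at most $2H$
whose coefficients depend only on the column. The second factor depends only
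on the row, and so does the coefficient of $\vec t^{\vec s}$ in each
monomial in $\vec z$. Each group therefore contributes a matrix of rank at
most $(2H+1)^M$. Consequently, for large $m$,
$$
\operatorname{rank}\cA'\ll H^M\sum_{\nu<R}
\frac{K^\nu(\theta_\nu H)^m}{m!\,w_1\cdots w_m}
\ll m^{6M}e^{-\delta^2m}\cN\ll\cN/m.
$$

\smallskip
{\it Step 4: the contradiction.}
Write $\cM=\cU\cA'+\cU(\cA-\cA')$ and expand $\det\cM_0$ by multilinearity
in the columns. A nonzero term takes only $O(\cN/m)$ columns from the first
summand. Hence
$$
|\det\cM_0|\le2^{\cN}\cN!\,\exp\bigl(\cN H(-\Delta+O(1/m))\bigr).
$$
Since $\log\cN=o(H)$, this contradicts~\eqref{eq:lower} when first $m$ and
then $H$ are large enough.
\end{proof}

\subsection{Concluding the Proof}

We begin with part~(a). Let $\varphi_1,\ldots,\varphi_M\in\Theta$ be
linearly independent over $\Q$. Put $\Lambda_l=\Z$ if $\varphi_l\in\Q$ and
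$\Lambda_l=\Lambda_\cC$ otherwise, and let $n_l\in\{1,r+1\}$ be the rank of
$\Lambda_l$. We show by induction on $M$ that
\begin{equation}\label{eq:mult}
\Bigl|\sum_{l=1}^Mx_l\varphi_l\Bigr|\gg
|\vec x|^{1-\eps}\prod_{l=1}^M\br{x_l}^{-n_l},\qquad
\vec x\in\Z^M\setminus\{\vec0\}.
\end{equation}

The case $M=1$ is trivial. By symmetry we may assume that $|x_1|$ is the
largest of the $|x_l|$. Choose a basis of each $\Q\Lambda_l$ containing
$\varphi_l$, and combine these into a basis of the product. In it, replace
$(\varphi_1,0,\ldots,0)$ by $(\varphi_1,\ldots,\varphi_M)$. The product in
Lemma~\ref{lem:prod} is then
$$
\ll\Bigl|\sum_{l=1}^Mx_l\varphi_l\Bigr|\,|\vec x|^{-1}
\prod_{l=1}^M\br{x_l}^{n_l}.
$$
As the left-hand side of~\eqref{eq:mult} never vanishes, this
proves~\eqref{eq:mult} outside finitely many rational hyperplanes.

On each hyperplane we eliminate one variable. We choose the variable with
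rational $\varphi_l$ if there is one and it occurs in the equation. The new
form has $M-1$ linearly independent coefficients in $\Theta$, no surviving
$n_l$ increases, and $|\vec x|$ changes by a bounded factor. So the
induction hypothesis applies, and~\eqref{eq:mult} follows.

We apply~\eqref{eq:mult} to $1,\psi_1,\ldots,\psi_k$ and
$\vec x=(b_0,\vec b)$, where $-b_0$ is the integer nearest to
$\vec b\cdot\bpsi$. Since
$\br{b_0}\le|\vec x|\ll\br{b_1}\cdots\br{b_k}$, we obtain~(a).

For part~(b), put $\psi_0=1$. Let $\iota_0,\ldots,\iota_k$ be the
contractions $\bigwedge^s\R^{k+1}\to\bigwedge^{s-1}\R^{k+1}$ with the
coordinate functionals, and put $\iota=\sum\psi_l\iota_l$. We claim that
every nonzero $\vec p\in\bigwedge^s\Z^{k+1}$ satisfies
\begin{equation}\label{eq:wedge}
|\iota\vec p|\gg|\vec p|^{1-\kappa-\eps},\qquad
\kappa=(r+1)(k-s+2)/s.
\end{equation}
Note that $\iota\vec p\ne\vec0$, by the independence of the $\psi_l$. We
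prove~\eqref{eq:wedge} for $\vec p$ in any fixed rational subspace $V$, by
induction on $M=\dim V$. For $M=0$ there is nothing to prove.

Let $f$ be the dimension of $V'=\sum_l\iota_lV$. For the standard inner
products, $\sum\iota_l^*\iota_l$ is multiplication by $s$ and
$\sum\iota_l\iota_l^*$ is multiplication by $k-s+2$. Sum
$((\iota_l\vec p)\cdot\vec p')^2$ over all $l$ and over $\vec p$, $\vec p'$
in orthonormal bases of $V\otimes\R$ and $V'\otimes\R$. The first identity
shows that the sum equals $sM$, and the second shows that it is at most
$(k-s+2)f$. Hence $(r+1)M/f\le\kappa$. (This is a linear version of
Sperner's inequality for shadows.)

Identify the integer points of $V$ with $\Z^M$. The coordinates of
$\iota\vec p$ become linear forms with coefficients in $\Theta$. A rational
functional vanishes on $\iota V$ exactly when it vanishes on $V'$, so $f$ of
these forms are linearly independent over $\Q$. Complete them to a basis of
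$\Theta^M$, and apply Lemma~\ref{lem:prod} with all $\Lambda_l=\Lambda_\cC$.
Outside finitely many proper subspaces of $V$ we get
$$
|\iota\vec p|^f\,|\vec p|^{(r+1)M-f}\gg|\vec p|^{-\eps},
$$
which implies~\eqref{eq:wedge}. The remaining subspaces are covered by the
induction hypothesis.

Finally, extend each of the $s$ given vectors $\vec b$ to $(b_0,\vec b)$ as
above, and let $\vec p$ be their exterior product. Then
$0<|\vec p|\ll t^s$ and $|\iota\vec p|\ll t^{s-1}\delta$. Since
$s\le k\le r$, we have $\kappa>1$. So~\eqref{eq:wedge} gives
$t^{s-1}\delta\gg t^{s(1-\kappa-\eps)}$, which is~(b).

\section{Comments}

\subsection{The optimal exponent for elliptic curves}

For an ordinary elliptic curve one expects the error term $O(N^\eps)$, and
we do not reach this. The remaining gap is purely Diophantine. Let
$\psi=\vartheta_1/2$ have irrationality exponent $\omega+1$, so that
$1\le\omega\le2$ by Dirichlet's theorem and Theorem~\ref{thm:dioph}(a). Then
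the supremum of the $\eta$ for which~\eqref{eq:AS} holds uniformly in
$\beta,\gamma$ is exactly $1/\omega$.

Indeed, Section~\ref{sec:all} applies with $\kappa=\omega+\eps$. Conversely,
let $0<\omega'<\omega$. There are arbitrarily large $b$ with
$\|b\psi\|\le b^{-\omega'}$. For $n\le N=\lfloor b^{\omega'}/5\rfloor$ we
then have $\|bn\psi\|\le1/5$, and so $\|n\psi\|\notin[1/(4b),1/(2b)]$. Thus
none of $\alpha_1,\ldots,\alpha_N$ lies in $[\cos(\pi/b),\cos(\pi/(2b))]$,
whereas the main term for this interval is $N/(2b)\gg N^{1-1/\omega'}$.

So the bound $O(N^\eps)$ holds if and only if the Frobenius angle has
irrationality exponent $2$. Any power improvement of Theorem~\ref{thm:all}
for $g=1$ would bring the irrationality exponent of this quotient of two
logarithms below $3$.

\subsection{Possible extensions}

Of the curve we have used only~\eqref{eq:alpha} and the Galois stability of
the set of Frobenius eigenvalues. All three theorems therefore hold for
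abelian varieties of dimension $g$ over $\F_q$, with $\alpha_n$ the
normalised Frobenius trace.

We do not know whether the exponent $g^{-1-o(1)}$ remains valid when $r<g$.
The differencing argument relies on the decay in~\eqref{eq:I}, which can
fail for integrals over a proper subgroup of $\T^g$. Nor do we know whether
$\eta$ can be taken independent of $g$ as well as of $q$.

\end{document}
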